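\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Hom}{Hom}
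\DeclareMathOperator{\ord}{ord}

\title{Optimal roots for maps in Cox coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rational map of Mori Dream Spaces can be written in Cox coordinates once roots are allowed. We determine which roots are needed for a given target $Y$. If $Y$ has singularities of klt type, then no map to $Y$ needs more roots, or roots of higher order, than a resolution of singularities does. When $Y$ is also complete, we express the optimal bounds through the local class groups. For arbitrary normal singularities, finitely many explicit maps take the place of the resolution. Finally, for projective $Y$ the number and the order of the roots are bounded by a function of the degree of $Y$ alone, in all dimensions.
\end{abstract}

{\footnotesize\noindent\textbf{keywords:} Mori Dream Space, Cox ring, complete description, Kummer extension, pull-back of Weil divisors, klt singularities.}

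\section{Introduction}

A morphism of projective spaces is given by homogeneous polynomials. For singular targets polynomials are not enough. For instance, a coordinate line in $\PP(1,1,2)$ is parametrised by $[x_1,x_2]\mapsto[\sqrt{x_1},0,x_2]$, and no polynomial formula for this map is valid at every point. Brown and Buczy\'nski \cite{BB}, from whom we take this example, showed that formulas with roots exist for all rational maps of toric varieties. Buczy\'nski and K\k{e}dzierski \cite[Thms~1.1 and 8.3]{BK} extended this to Mori Dream Spaces, that is, to varieties with finitely generated class group and Cox ring. They proved that every rational map $\varphi\colon X\dashrightarrow Y$ of such spaces has a \emph{complete description} $\Phi$. This is a homomorphism $\Phi^*$ from the Cox ring $S[Y]$ to a radical extension of the fraction field $S(X)$ of $S[X]$, which computes $\varphi$ wherever $\varphi$ is regular.

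The introduction of \cite{BK} notes, for toric varieties, that the singularities of $Y$ control the roots, but the theorem contains no bound. The purpose of this article is to find the optimal one.

We work over an algebraically closed field $\kk$ of characteristic $0$. The letters $X$ and $Y$ always denote normal varieties without non-constant invertible functions, and $\Cl(Y)$ is assumed to be finitely generated. This covers all Mori Dream Spaces, but finite generation of the Cox rings will not be used.

We measure a complete description by its \emph{root group}
\[
 A(\Phi)=\langle\,\Phi^*f \mid f\in S[Y]\text{ homogeneous},\ \Phi^*f\neq0\,\rangle\subset\overline{S(X)}^{\,*}/S(X)^*.
\]
It is a finite abelian group. Its rank (the least number of generators) is the number of roots that have to be adjoined to $S(X)$. Its exponent is their least common order, and its cardinality is the degree of the extension.

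A variety is \emph{of klt type} at a point if the point has a normal neighbourhood $V$ such that $(V,\Delta)$ is klt for some $\Delta\geq0$. Toric and log Fano varieties are of klt type everywhere. The \emph{test subvarieties} of $Y$ are defined recursively: $Y$ is one, and if $Z$ is one, then so are the irreducible components of the locus where $Z$ is not of klt type. There are finitely many of them. A \emph{test map} for $Z$ is a rational map $\psi\colon W\dashrightarrow Y$ from a smooth projective variety, whose regular locus $\Reg\psi$ is mapped properly and birationally onto $Z$. To obtain one, resolve a completion of $Z$.

\begin{thm}\label{thm_main}
For every test subvariety $Z\subset Y$ choose any test map $\psi_Z$ and any complete description $\Psi_Z$ of it; these exist. Then every rational map $\varphi\colon X\dashrightarrow Y$ has a complete description $\Phi$ such that $A(\Phi)$ is isomorphic to a subgroup of one of the groups $A(\Psi_Z)$.

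In particular, if $Y$ is of klt type, then $A(\Phi)$ embeds in the root group of the chosen description of a single resolution of $Y$.
\end{thm}

Thus a bound on the number of roots, on their order, or on the degree of the extension holds for all maps to $Y$ if and only if it holds for the maps $\psi_Z$. The theorem includes maps into the singular locus, which need not factor through a resolution. For $Y$ of klt type the worst case is attained with a Mori Dream Space as the source (Proposition~\ref{prop_MDS}). For log canonical $Y$ the resolution alone is not enough (Example~\ref{ex_lc}).

Next we evaluate the bounds. Let $\Cl(Y,y)$ be the class group of the local ring of a point $y\in Y$. Let $e(Y)$ be the least common multiple of the orders of the torsion elements of all these groups. Call a subgroup $K\subset\Cl(Y)$ of finite index \emph{locally torsion free} if its image in every $\Cl(Y,y)$ is torsion free. Let $s(Y)$ be the least rank of $\Cl(Y)/K$ for such $K$. Finally, let $\cN(Y)$ be the set of $N\geq1$ such that every rational map to $Y$ has a complete description by $N$-th roots, that is, one whose root group is killed by $N$.

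\begin{thm}\label{thm_klt}
Suppose $Y$ is complete and of klt type.
\begin{enumerate}
\item[(a)] If some local class group has torsion, then the least number of roots sufficient for all maps to $Y$ is exactly $s(Y)$. Otherwise one root suffices.
\item[(b)] The set $\cN(Y)$ is closed under addition. It consists of multiples of $e(Y)$, and it contains all sufficiently large multiples.
\item[(c)] If $Y$ is $\QQ$-factorial, then the optimal root group is $\Cl(Y)/\Pic(Y)$: this is the root group of every complete description of a projective resolution.
\end{enumerate}
\end{thm}

The finitely many orders left undecided in (b) are not determined by the class groups (Example~\ref{ex_semigroup}). For a Mori Dream Space they are read off from finitely many explicit polyhedra (Remark~\ref{rem_polyhedra}).

Our last bound needs no assumption on the singularities or on the dimension.

\begin{thm}\label{thm_degree}
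For every $d$ there are integers $N(d)$ and $R(d)$ with the following property. If $Y\subset\PP^m$ is projective of degree $d$, with $m$ and $\dim Y$ arbitrary, then every rational map $X\dashrightarrow Y$ has a complete description whose root group embeds in $(\ZZ/N(d))^{R(d)}$.
\end{thm}

The proof does not give explicit values for $N(d)$ and $R(d)$.

The closest earlier result is due to Hochenegger and Martinengo \cite{HM}. For an individual morphism of $\QQ$-factorial Mori Dream Spaces, under a factoriality assumption on the source, they construct a minimal lift by root stacks. The upper bound $\Cl(Y)/\Pic(Y)$ is implicit in their construction. Lifts without roots were studied by Berchtold \cite{Ber} and Ma\'ndziuk \cite{Man}. The link between lifts and pull-backs of Weil divisors, which we use in Section~\ref{sec_weights}, goes back to \cite{Ber}, and modifying a description along one divisor at a time is the method of \cite{BB,BK}. Over a discrete valuation ring, Bejleri, Inchiostro and Satriano \cite{BIS} prove that a root suffices for lifting from any good moduli space. Han and Jiang \cite{HJ} bound the total Cartier index $e(Y)$ in bounded families of klt type.

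Sections~\ref{sec_weights} and~\ref{sec_existence} translate the problem into one about valuations, and solve it with some denominator by a variant of Mumford's pull-back \cite{Mum}. Theorem~\ref{thm_main} is proved in Section~\ref{sec_test}, using a theorem of Hogadi and Xu \cite{HX}, and Theorem~\ref{thm_klt} in Section~\ref{sec_number}. Section~\ref{sec_degree} proves Theorem~\ref{thm_degree} by means of the small subalgebras of Ananyan and Hochster \cite{AH}. These were used to bound other invariants by the degree alone in \cite{CCMPV}.

\section{Preliminaries}

Varieties are integral and separated, and points need not be closed. We write $\kappa(z)$ for the residue field of a point, $K(V)$ for the function field of a variety, and $\Div(V)$ for the group of Weil divisors of a normal variety.

\subsection{Cox rings and multi-valued sections}

The source of a test map may have an infinitely generated class group, so we recall the Cox ring in a form that allows this; compare \cite[\S1.4]{ADHL} and \cite{Bec}. Choose a splitting of $\kk^*\subset K(X)^*$. It embeds $K(X)^*$ in the group $M_X=\kk^*\times\Div(X)$ of non-zero \emph{homogeneous rational sections}, with quotient $\Cl(X)$. Write $(f)$ for the divisor of $f\in M_X$. Each coset of $K(X)^*$, together with $0$, is a line over $K(X)$, and the direct sum of these lines is a $\Cl(X)$-graded ring. This ring is a domain. Indeed, the torsion of $M_X$ lies in $\kk^*$, so the part graded by a finitely generated subgroup is a Laurent polynomial ring over a Kummer extension of $K(X)$. We use the following notation.

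\begin{itemize}
\item For $U\subset X$ open, $\cS_X(U)$ is the span of the $f\in M_X$ with $(f)|_U\geq0$. The Cox ring is $S[X]=\cS_X(X)$, and $S(X)$ is its fraction field.
\item $\pi_X\colon\widehat X\to X$ is the relative spectrum of $\cS_X$. If $U\ne\emptyset$ is affine, then $X\setminus U=\Supp(g)$ for a homogeneous $g\in S[X]$, and $\cS_X(U)=S[X][g^{-1}]$. Thus $\widehat X$ is open in $\Spec S[X]$.
\item $\cM_X$ is the group of $\gamma\in\overline{S(X)}$ with $\gamma^r\in M_X$ for some $r\geq1$. These are the non-zero \emph{homogeneous multi-valued sections}. Setting $(\gamma)=\frac1r(\gamma^r)$ gives an exact sequence
\begin{equation}\label{eq_seq}
1\to\kk^*\to\cM_X\to\Div(X)\otimes\QQ\to0 .
\end{equation}
\end{itemize}

\begin{lemma}\label{lem_sections}
Let $\gamma\in\cM_X$.
\begin{enumerate}
\item[(i)] $\gamma\in S(X)$ if and only if $(\gamma)$ has integer coefficients.
\item[(ii)] $\gamma$ is integral over $\cS_X(U)$ if and only if $(\gamma)|_U\geq0$.
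\end{enumerate}
\end{lemma}

\begin{proof}
Both ``if'' statements are clear. Suppose $\gamma\in S(X)$. The group $G=\Hom(\Cl(X),\kk^*)$ acts on $S[X]$ and separates the degrees. A power of $\gamma$ is an eigenvector for $G$, hence so is $\gamma$. The ideal $\{b\in S[X]\mid b\gamma\in S[X]\}$ is therefore $G$-stable, so it contains a homogeneous $b\neq0$. The eigenvector $b\gamma$ is homogeneous too. Thus $\gamma\in M_X$, which proves (i).

For (ii), let $h=\gamma^r\in M_X$. Taking a homogeneous part of an integral equation for $h$ gives $1+\sum_{i\geq1}a_ih^{-i}=0$ in $K(X)$, with $a_i\in\cS_X(U)$. So $h$ has no pole along a prime divisor of $U$.
\end{proof}

\subsection{Complete descriptions}

Let $\Phi^*\colon S[Y]\to\overline{S(X)}$ be a $\kk$-algebra homomorphism that sends homogeneous elements to $\cM_X\cup\{0\}$. For a non-empty affine open $U\subset X$, let $\Gamma_U$ be the ring generated by $\cS_X(U)$ and the image of $\Phi^*$. We obtain morphisms
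\[
 \pi_X^{-1}(U)\xleftarrow{\ p_U\ }\Spec\Gamma_U\xrightarrow{\ \Phi_U\ }\Spec S[Y].
\]
The values of the multi-valued map $\Phi$ at $\xi$ are the points of $\Phi_U(p_U^{-1}(\xi))$.

\begin{defin}\label{def_complete}
We call $\Phi$ a \emph{complete description} of $\varphi\colon X\dashrightarrow Y$ if for all such $U\subset\Reg\varphi$ the morphism $p_U$ is integral, $\Phi_U$ maps into $\widehat Y$, and $\pi_Y\circ\Phi_U=\varphi\circ\pi_X\circ p_U$.
\end{defin}

These conditions are local on $U$. For Mori Dream Spaces, the first says that no denominator of $\Phi$ vanishes over $U$, and the other two can be tested on closed points. So we recover \cite[Def.~8.1]{BK}; see \cite[Props~4.1, 6.3 and 7.1]{BK}.

By Kummer theory, elements of $\cM_X$ in different classes modulo $S(X)^*$ are linearly independent over $S(X)$. Hence the class of a non-zero $\Phi^*f$ depends only on $\deg f$. So $A(\Phi)$ is a torsion quotient of a subgroup of $\Cl(Y)$, and it is finite. If $A(\Phi)\simeq\bigoplus_{j=1}^s\ZZ/r_j$, then the image of $\Phi^*$ generates a field
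\[
 S(X)\bigl(\sqrt[r_1]{h_1},\dots,\sqrt[r_s]{h_s}\bigr),\qquad h_j\in M_X,
\]
whose Galois group over $S(X)$ is dual to $A(\Phi)$. This justifies the interpretation of $A(\Phi)$ given in the introduction.

\section{Weights and pull-backs}\label{sec_weights}

A \emph{place} of a variety $V$ is a pair $(z,v)$, where $z\in V$ and $v\colon\kappa(z)^*\to\ZZ$ is a valuation trivial on $\kk$. We do not require $v$ to be surjective or non-trivial. The \emph{centre} of the place, if there is one, is the centre of $v$ on the closure of $z$. For a unit $q\in\cO_{V,z}^*$ we abbreviate $v(q(z))$ to $v(q)$. A morphism sends places to places, by restriction of valuations.

For normal $V$, let $\Div_z(V)$ be the group of divisors whose support does not contain $z$. Its image $\Cl_z\subset\Cl(V)$ consists of the classes that are Cartier at $z$, so $\Cl(V,z)=\Cl(V)/\Cl_z$.

\begin{defin}
A \emph{weight} of a place $(z,v)$ of a normal variety $V$ is a homomorphism $w\colon\Div_z(V)\to\QQ$ such that:
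\begin{enumerate}
\item[(W1)] $w((q))=v(q)$ for all $q\in\cO_{V,z}^*$;
\item[(W2)] if the place has a centre $y$, then $w(D)\geq0$ whenever $D$ is effective near $y$.
\end{enumerate}
\end{defin}

Suppose there is a centre $y$. Then weights vanish on $\Div_y(V)$, so they depend only on a neighbourhood of $y$. If $D\in\Div_z(V)$ has a local equation $q$ at $y$, we put $v(D)=v(q)$, and every weight satisfies $w(D)=v(D)$. In particular, if $y$ is a smooth point, then $D\mapsto v(D)$ is the only weight, and it has integer values. We extend it linearly to $\QQ$-divisors.

\begin{defin}
Let $\varphi\colon V'\dashrightarrow V$ be a rational map of normal varieties, and let $z$ be the image of the generic point. A \emph{pull-back} for $\varphi$ is a homomorphism $\varphi^\sharp\colon\Div_z(V)\to\Div(V')\otimes\QQ$ such that:
\begin{enumerate}
\item[(P1)] $\varphi^\sharp(q)=(\varphi^*q)$ for all $q\in\cO_{V,z}^*$;
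\item[(P2)] if $D$ is effective on an open $V_0\subset V$, then $\varphi^\sharp D$ is effective on $\varphi^{-1}(V_0)\subset\Reg\varphi$.
\end{enumerate}
We denote by $K(\varphi^\sharp)\subset\Cl_z$ the group of classes of those $D$ for which $\varphi^\sharp D$ has integer coefficients.
\end{defin}

A prime divisor $F\subset V'$ gives a place $(z,v_F)$ of $V$, with $v_F=\ord_F\circ\varphi^*$. It has a centre exactly when $F$ meets $\Reg\varphi$. Therefore \emph{a pull-back is the same as an independent choice of a weight $w_F$ of each $(z,v_F)$}, by the formula $\varphi^\sharp D=\sum_Fw_F(D)F$. The sum is automatically finite, since $w_F(D)=0$ when $F$ meets the dense open set $\varphi^{-1}(V\setminus\Supp D)$.

\begin{prop}\label{prop_dictionary}
Let $\varphi\colon X\dashrightarrow Y$ be a rational map, and let $z$ be the image of the generic point.
\begin{enumerate}
\item[(i)] A complete description $\Phi$ induces a pull-back by $\varphi^\sharp(f)=(\Phi^*f)$, and $\Cl_z/K(\varphi^\sharp)$ embeds in $A(\Phi)$. If $\varphi$ is dominant, this embedding is an isomorphism.
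\item[(ii)] Every pull-back is induced by a complete description with $A(\Phi)\simeq\Cl_z/K(\varphi^\sharp)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_z\subset M_Y$ be the group of sections with divisor in $\Div_z(Y)$.

(i) A homogeneous $f\in S[Y]\setminus\{0\}$ is invertible over $Y\setminus\Supp(f)$. So $\Phi^*f$ is a unit in $\Gamma_U$ whenever $\varphi(U)$ misses $\Supp(f)$. In particular $\Phi^*f\neq0$ if $f\in M_z$, and $\Phi^*$ extends to a homomorphism $\theta\colon M_z\to\cM_X$. The equality in Definition~\ref{def_complete} shows that $\theta=\varphi^*$ in degree $0$, which is (P1).

If $f\in M_z$ and $(f)$ is effective on $V_0$, write $f$ as a fraction whose denominator does not vanish on $V_0$. Then $\theta(f)\in\Gamma_U$ for $U\subset\varphi^{-1}(V_0)$, and Lemma~\ref{lem_sections}(ii) gives (P2). By Lemma~\ref{lem_sections}(i), the map $\Cl_z\to A(\Phi)$ induced by $\theta$ has kernel $K(\varphi^\sharp)$. It is onto if $\Phi^*$ kills all homogeneous elements outside $M_z$, and this is automatic for dominant $\varphi$.

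(ii) Since $\kk^*$ is divisible, \eqref{eq_seq} splits, and homomorphisms to $\kk^*$ extend from subgroups. Hence $\varphi^*\colon\cO_{Y,z}^*\to\cM_X$ extends to a homomorphism $\theta\colon M_z\to\cM_X$ with $(\theta(f))=\varphi^\sharp(f)$. For a homogeneous element $f$ of the stalk $\cS_{Y,z}$ set
\[
 \Phi^*f=\theta(f)\ \text{ if }f\in M_z,\qquad \Phi^*f=0\ \text{ otherwise}.
\]
This is multiplicative, because $M_z$ is the group of homogeneous units of the stalk. It is zero in degrees outside $\Cl_z$. In the degree of an element $u\in M_z$ it equals $f\mapsto\varphi^*(f/u)\,\theta(u)$, which is linear. So $\Phi^*$ extends to a $\kk$-algebra homomorphism on $\cS_{Y,z}\supset S[Y]$.

It suffices to check Definition~\ref{def_complete} when $\varphi(U)$ lies in an affine open set $V_0=Y\setminus\Supp(g)$. By (P2) and Lemma~\ref{lem_sections}(ii), $p_U$ is integral. Also $(\Phi^*g)|_U=0$, so a power of $\Phi^*g$ is a unit in $\cS_X(U)$. Hence $\Phi_U$ maps to $\Spec S[Y][g^{-1}]=\pi_Y^{-1}(V_0)$. On the degree $0$ part $\cO(V_0)$ of this ring we have $\Phi^*=\varphi^*$, which is the last condition. The root group was computed in (i).
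\end{proof}

The descriptions in (ii), and hence those in our theorems, also satisfy the zeroes condition of \cite{BK}: $\Phi^*f=0$ if and only if $\varphi(X)\subset\Supp(f)$.

\begin{lemma}\label{lem_transfer}
Let $\psi\colon W\dashrightarrow V$ be a rational map with $W$ smooth and projective, $V$ normal, and $\Reg\psi\to V$ proper. Let $\psi^\sharp$ be a pull-back, and let $(z',v')$ be a place of $\Reg\psi$ with image $(z,v)$. Then $w(D)=v'(\psi^\sharp D)$ is a weight of $(z,v)$. It has integer values on divisors with class in $K(\psi^\sharp)$.
\end{lemma}

\begin{proof}
The place $(z',v')$ has a centre $y'$ on $W$. Let $D\in\Div_z(V)$. The support of $D$ does not contain the image of $\psi$, so $\psi^\sharp D$ is defined. It vanishes near $z'$, by (P2) for $\pm D$. Thus $w$ is defined, and (P1) gives (W1). If $(z,v)$ has a centre $y$, then by properness $y'\in\Reg\psi$ and $\psi(y')=y$. So (P2) gives (W2). The last claim holds because $W$ is smooth.
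\end{proof}

\section{Existence of weights}\label{sec_existence}

Mumford \cite{Mum} pulls back a Weil divisor on a surface by making it orthogonal to the exceptional curves. For higher-dimensional versions see Schr\"oer \cite{Sch} and Enokizono \cite[Appendix]{En}. We need a version that treats exceptional divisors with centres of all dimensions at once.

Let $V$ be a normal projective variety of dimension $n$, and let $\rho\colon W\to V$ be a projective resolution with exceptional prime divisors $E_1,\dots,E_k$. Put $c_i=\dim\rho(E_i)\leq n-2$. Let $H$ be the pull-back of an ample divisor on $V$, and let $L$ be very ample on $W$. Define
\[
 C_i=E_i\cdot H^{c_i}\cdot L^{n-2-c_i},\qquad \delta=\bigl|\det(E_j\cdot C_i)_{i,j}\bigr|,
\]
with $\delta=1$ if $k=0$.

\begin{prop}\label{prop_mumford}
We have $\delta\neq0$, and there is a pull-back $\rho^\sharp$ such that $\delta\rho^\sharp D$ has integer coefficients for all $D\in\Div(V)$.
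\end{prop}

\begin{proof}
We may assume $k>0$. We have $L\cdot C_i>0$, and $\rho^*D\cdot C_i=0$ for Cartier $D$. If $P\neq E_i$ is a prime divisor of $W$, then
\begin{equation}\label{eq_sign}
 P\cdot C_i\geq0,\quad\text{with equality if }\rho(E_i)\not\subset\rho(P).
\end{equation}
Indeed, in the latter case $\rho(P\cap E_i)$ is empty or has dimension less than $c_i$.

Take a reduced $L'\in|L|$ without exceptional components. Take an effective Cartier divisor $D$ on $V$ that contains $\rho(L')$ and all $\rho(E_j)$. Then $\rho^*D=D'+G$, where the strict transform satisfies $D'\geq L'$, and $G=\sum g_jE_j$ with all $g_j>0$. Thus $G\cdot C_i=-D'\cdot C_i<0$ for all $i$.

Fix an open $V_0\subset V$ and let $I=\{i\mid\rho(E_i)\cap V_0\neq\emptyset\}$. For a $\QQ$-divisor $B=\sum b_jE_j$ we claim:
\begin{equation}\label{eq_neg}
 B\cdot C_i\leq0\ \text{ for all }i\in I\quad\Longrightarrow\quad b_i\geq0\ \text{ for all }i\in I.
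\end{equation}
Suppose instead that $t=\min_{j\in I}b_j/g_j$ is negative and is attained at $i$. The coefficients of $B-tG$ are non-negative on $I$ and zero at $i$. Moreover $E_j\cdot C_i=0$ for $j\notin I$, by \eqref{eq_sign}. So $(B-tG)\cdot C_i\geq0$. But $B\cdot C_i\leq0$ and $tG\cdot C_i>0$, a contradiction.

Applying \eqref{eq_neg} to $\pm B$ with $V_0=V$ shows that $\delta\neq0$. For $D\in\Div(V)$ with strict transform $D'$, let $\rho^\sharp D=D'+B$, where $B$ is the unique exceptional $\QQ$-divisor with $(D'+B)\cdot C_i=0$ for all $i$. This is linear in $D$, it agrees with $\rho^*$ on Cartier divisors, and its denominators divide $\delta$. If $D$ is effective on $V_0$, then $D'\cdot C_i\geq0$ for $i\in I$ by \eqref{eq_sign}. So \eqref{eq_neg} gives (P2).
\end{proof}

For any surjective morphism of varieties there is an integer $b$ such that the fibre over each point $z$ has a closed point of degree at most $b$ over $\kappa(z)$. This follows by Noetherian induction, since a closed point of a generic fibre spreads out to a finite flat cover of an open set. Fix such a $b$ for $\rho$.

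\begin{cor}\label{cor_denominators}
Every place of $V$ has a weight with values in $\frac1{\delta\,b!}\ZZ$.
\end{cor}

\begin{proof}
Given $(z,v)$, choose $z'\in\rho^{-1}(z)$ of degree at most $b$, and extend $v$ to a valuation $v'$ of $\kappa(z')$. The ramification index is at most $b$, so $(z',b!\,v')$ is a place. Apply Lemma~\ref{lem_transfer} to it and divide by $b!$.
\end{proof}

\begin{cor}\label{cor_existence}
On a normal variety, every place with a centre has a weight. Every rational map $X\dashrightarrow Y$ has a pull-back, and hence a complete description.
\end{cor}

\begin{proof}
For the first claim, apply Corollary~\ref{cor_denominators} to a normal projective completion of an affine neighbourhood of the centre. For a place of $Y$ without a centre only (W1) is required. It defines $w$ on the principal divisors in $\Div_z(Y)$, because $\cO(Y)^*=\kk^*$, and $w$ extends because $\QQ$ is divisible. Now use Proposition~\ref{prop_dictionary}.
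\end{proof}

\section{Reduction to test maps}\label{sec_test}

The factor $b!$ above comes from ramification. The following lemma removes it over the klt locus.

\begin{lemma}\label{lem_lifting}
Let $\rho\colon W\to Z$ be a proper birational morphism of varieties, and suppose $Z$ is of klt type at $z$. Let $\Omega$ be an algebraically closed field. Then every morphism $\Spec\Omega(\!(t)\!)\to Z$ with image $z$ lifts to $W$. Consequently, every place $(z,v)$ is the image of a place of $W$.
\end{lemma}

\begin{proof}
By \cite[Thm~1.3]{HX}, the fibre of a proper birational morphism over any point $z$ of a klt pair contains a geometrically irreducible, rationally connected subvariety defined over $\kappa(z)$. Take a smooth projective resolution of this subvariety. In characteristic $0$, every smooth projective rationally connected variety over $\Omega(\!(t)\!)$ has a rational point; this consequence of \cite{GHS} is \cite[Th\'eor\`eme~7.5]{CT}. Such a point gives the lift.

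Given $(z,v)$, Cohen's structure theorem embeds $\kappa(z)$ in some $\Omega(\!(t)\!)$ so that $v$ is the restriction of $m\ord_t$ for an integer $m\geq1$. The lift is a point $z'$ with $\kappa(z)\subset\kappa(z')\subset\Omega(\!(t)\!)$, and $(z',m\ord_t)$ is the required place.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The descriptions $\Psi_Z$ exist by Corollary~\ref{cor_existence}. Let $z$ be the image of the generic point of $X$, and let $Z$ be a test subvariety of least dimension containing $z$. Then $Z$ is of klt type at $z$. Let $z_0$ be the generic point of $Z$, let $\psi^\sharp$ be the pull-back induced by $\Psi_Z$, and put $K=K(\psi^\sharp)$. Note that $\Cl_z\subset\Cl_{z_0}$.

For each prime divisor $F\subset X$, Lemma~\ref{lem_lifting} lifts the place $(z,v_F)$ to $\Reg\psi_Z$. The lifts may lie at different points for different $F$. This does no harm, because the weights of a pull-back are chosen independently. Lemma~\ref{lem_transfer} gives a weight $w_F$ with integer values on the divisors with class in $K\cap\Cl_z$. Together these weights form a pull-back with $K(\varphi^\sharp)\supset K\cap\Cl_z$. By Proposition~\ref{prop_dictionary}, there is a complete description $\Phi$ whose root group is a quotient of
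\[
 \Cl_z/(K\cap\Cl_z)\ \subset\ \Cl_{z_0}/K\ \subset\ A(\Psi_Z).
\]
A subquotient of a finite abelian group is isomorphic to a subgroup of it.
\end{proof}

For $Y$ of klt type the proof gives a little more. There is one subgroup $K\subset\Cl(Y)$ of finite index such that, for every $X$ and $\varphi$, the description $\Phi$ involves no roots in the degrees belonging to $K$. Moreover, the bounds do not improve if only Mori Dream Spaces are allowed as sources.

\begin{prop}\label{prop_MDS}
Let $\psi\colon W\dashrightarrow Y$ be a test map for $Z=Y$. There is an open subset $X\subset W$ which is a Mori Dream Space, such that the same root groups occur for complete descriptions of $\psi|_X$ and of $\psi$.
\end{prop}

\begin{proof}
We may assume $\dim Y>0$. Let $X=W\setminus H$, where $H$ is an ample prime divisor at whose generic point $\psi$ is a local isomorphism. Then $X$ is smooth and affine, and $\cO(X)^*=\kk^*$. The group $\Cl(X)$ is finitely generated, since $X$ is birational to $Y$. By smoothness $\cS_X$ is locally of finite type, so $S[X]$ is finitely generated. The place of $Y$ given by $H$ has a unique weight, with integer values. Hence the pull-backs for $\psi$ and for $\psi|_X$ correspond to each other and have the same groups $K$. Apply Proposition~\ref{prop_dictionary}.
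\end{proof}

\begin{ex}\label{ex_lc}
Let $Q\subset\Aff^5$ be the cone over the Fermat quintic $T=\{x_0^5+\dots+x_4^5=0\}\subset\PP^4$. It is factorial. Let $\mu_5$ act on $\Aff^1\times Q$ with weight $1$ on the coordinate $u$ of $\Aff^1$ and weight $i$ on $x_i$. The action is free outside the origin. The quotient $Y$ is a log canonical Mori Dream Space with Cox ring $\cO(\Aff^1\times Q)$, and $\Cl(Y)=\ZZ/5$ is generated by $(u)$.

The group acts freely on $T$. Hence $W=\bigl(\PP^1\times\PP_T(\cO\oplus\cO(-1))\bigr)/\mu_5$ is smooth, and it gives a test map for $Z=Y$. The quotient morphism to $W$ is \'etale, so the divisor of $u^5$ on $W$ is divisible by $5$. Thus this test map needs no roots. However, the singular locus of $Y$ is a line with coordinate $t=u^5$, and every complete description of its inclusion has $\Phi^*u=\sqrt[5]{t}$.
\end{ex}

\section{The number and the order of the roots}\label{sec_number}

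We need two local facts. The first is well known; we derive it from Lemma~\ref{lem_lifting}.

\begin{lemma}\label{lem_cartier}
Let $V$ be of klt type and let $\rho\colon W\to V$ be a projective resolution. Let $D\in\Div(V)$ be $\QQ$-Cartier. If $\rho^*D$ has integer coefficients, then $D$ is Cartier.
\end{lemma}

\begin{proof}
Let $r$ be the Cartier index of $D$ at a closed point $y$. Shrink $V$ so that it is affine, $(V,\Delta)$ is klt, and $rD=(h)$. Let $V'$ and $W'$ be the normalisations of $V$ and $W$ in $K(V)(\sqrt[r]h)$. The index one cover $V'\to V$ is a $\mu_r$-cover, \'etale in codimension one, with a single point $y'$ over $y$. It is klt with the pulled back boundary \cite[5.19--5.20]{KM}. The divisor of $h$ on $W$ is divisible by $r$, so $\mu_r$ acts freely on $W'$.

Apply Lemma~\ref{lem_lifting} to
\[
 (W'\times\Gm)/\mu_r\longrightarrow(V'\times\Gm)/\mu_r
\]
and to the $\kk(\!(t^r)\!)$-point induced by $(y',t)$. The target is of klt type, because the diagonal action is free and preserves the boundary. The lift is a $\mu_r$-equivariant morphism from $\Spec\kk(\!(t)\!)$ to the fibre of $W'$ over $y'$. This fibre is proper, and the limit at $t=0$ is a fixed point. Hence $r=1$.
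\end{proof}

Let $\eta$ be the generic point of $Y$, and let $(\eta,v)$ be a place with centre $y$. Consider the homomorphisms $\Div(Y)\to\QQ$ that agree with $v$ on the divisors Cartier at $y$. They form an affine space $\mathcal A_v$ under $\Hom(\Cl(Y,y),\QQ)$. The weights form a convex subset $P_v\subset\mathcal A_v$, which is non-empty by Corollary~\ref{cor_existence}.

\begin{lemma}\label{lem_interior}
If $Y$ is of klt type at $y$, then $P_v$ has non-empty interior in $\mathcal A_v$.
\end{lemma}

\begin{proof}
Otherwise $P_v$ lies in a hyperplane. So all weights take the same value on some divisor $D$ that is not $\QQ$-Cartier at $y$. Let $V$ be an affine neighbourhood of $y$ carrying a klt boundary. The algebra $\bigoplus_{m\geq0}\cO_V(mD)$ is finitely generated, as a consequence of \cite{BCHM}; see \cite[Exercise~90 and Thm~92]{Kol}. By \cite[Lem.~6.2]{KM}, its Proj is a small projective modification $V^+\to V$. For divisible $m$, the transform of $mD$ on $V^+$ is Cartier and is generated by $H^0(V,\cO(mD))$.

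Let $w^+$ be a weight of $(\eta,v)$ on $V^+$. Since $\Div(V^+)=\Div(V)$, it is also a weight on $V$. Choose a section $q_+\in H^0(V,\cO(mD))$ that generates at the centre of $v$ on $V^+$. Then $v(q_+)=-m\,w^+(D)$. The same construction for $-D$, with a common $m$, gives a weight $w^-$ and a section $q_-\in H^0(V,\cO(-mD))$ with $v(q_-)=m\,w^-(D)$.

Thus $v(q_+q_-)=0$, so the regular function $q_+q_-$ is a unit at $y$. Its divisor is the sum of the effective divisors $mD+(q_+)$ and $-mD+(q_-)$. Both therefore vanish near $y$, and $mD$ is Cartier at $y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_klt}]
Let $\rho\colon W\to Y$ be a resolution with $W$ projective. By Theorem~\ref{thm_main} and Proposition~\ref{prop_dictionary}, it is enough to study the groups $\Cl(Y)/K(\rho^\sharp)$ for the pull-backs $\rho^\sharp$. A pull-back is a choice of weights for the places $(\eta,v_j)$ of the exceptional divisors $E_1,\dots,E_k$. The other prime divisors of $W$ have unique weights, with integer values.

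\emph{Lower bounds.} If $D$ is $\QQ$-Cartier on an open set, then $\rho^\sharp D=\rho^*D$ over that set. So $K(\rho^\sharp)$ is locally torsion free, by Lemma~\ref{lem_cartier}. In particular $s(Y)$ is defined, and at least $s(Y)$ roots are needed. If $N\Cl(Y)\subset K(\rho^\sharp)$, then $N$ kills the torsion of each $\Cl(Y,y)$. So $e(Y)$ is finite and divides $N$. If $Y$ is $\QQ$-factorial, we get $K(\rho^\sharp)=\Pic(Y)$, which proves (c).

\emph{Upper bounds.} Let $K$ be any locally torsion free subgroup, and let $y_j$ be the centre of $v_j$. The group $(K+\Cl_{y_j})/\Cl_{y_j}$ is free. Hence $v_j$ extends, with integer values, from the divisors Cartier at $y_j$ to the divisors with class in $K+\Cl_{y_j}$. Extending further over $\QQ$ gives a point $u_j\in\mathcal A_{v_j}$. By Lemma~\ref{lem_interior}, for every sufficiently large integer $m$ there is a weight
\[
 w_{j,m}\in u_j+\tfrac1m\Hom(\Cl(Y,y_j),\ZZ).
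\]
It takes values in $\frac1m\ZZ$ on the divisors with class in $K$.

For (a), choose $K$ such that $\Cl(Y)/K$ has rank $s(Y)$. Choose distinct large primes $p_1,\dots,p_k$ not dividing the index of $K$, and use the weights $w_{j,p_j}$. Put $K'=K\cap K(\rho^\sharp)$. Then $K/K'$ embeds in the cyclic group $\prod_j\ZZ/p_j$. Hence $\Cl(Y)/K'\simeq\Cl(Y)/K\times K/K'$, with factors of coprime orders. This group, and so its quotient $\Cl(Y)/K(\rho^\sharp)$, has rank at most $\max(s(Y),1)$. Finally, $s(Y)=0$ exactly when all local class groups are torsion free.

For (b), take $K=e(Y)\Cl(Y)$, which is locally torsion free. The weights $w_{j,m}$ show that $m\,e(Y)\in\cN(Y)$ for all large $m$. If $N_1\rho_1^\sharp$ and $N_2\rho_2^\sharp$ have integer coefficients, then $(N_1\rho_1^\sharp+N_2\rho_2^\sharp)/(N_1+N_2)$ is a pull-back with denominator $N_1+N_2$. So $\cN(Y)$ is closed under addition.
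\end{proof}

\begin{rem}\label{rem_polyhedra}
Suppose $S[Y]$ has non-zero homogeneous generators $y_1,\dots,y_n$, and $(\eta,v)$ has centre $y$. A homomorphism $w$ satisfying (W1) is a weight if and only if
\[
 w((y_i))\geq0\ \text{ for all }i,\quad\text{with equality if }y\notin\Supp(y_i).
\]
To see that this suffices, write a homogeneous $f\neq0$ as a combination of monomials $m_j$ of the same degree. By (W1) and the valuation inequality, $w((f))\geq\min_jw((m_j))\geq0$. If $y\notin\Supp(f)$, then some $m_j/f$ is a unit at $y$, and so $w((f))=w((m_j))=0$.

Thus for a complete Mori Dream Space of klt type the sets $P_{v_1},\dots,P_{v_k}$ are explicit rational polyhedra. An integer $N$ lies in $\cN(Y)$ if and only if each of them contains a point with values in $\frac1N\ZZ$. The optimal degree of the extension is the least index of a subgroup $K$ such that each of them contains a point with integer values on the divisors with class in $K$.
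\end{rem}

\begin{ex}\label{ex_semigroup}
Let $a,b$ be coprime positive integers. The quotient of $\Aff^4$ by $\Gm$ acting with weights $(a,a,-b,-b)$ is toric, with Cox ring $\kk[y_1,\dots,y_4]$. It has one singular point $o$, with local class group $\ZZ$. Let $Y$ be a toric completion with no other singular points. Then $e(Y)=1$.

Consider a place $(\eta,v)$ centred at $o$, and work on the affine quotient. Its class group is free, so (W1) has a solution $u$ with integer values. Put $u_l=u((y_l))$. By Remark~\ref{rem_polyhedra}, the weights are the homomorphisms $u+\lambda\deg$ with
\[
 \frac ia\leq\lambda\leq\frac jb,\qquad i=-\min(u_1,u_2),\quad j=\min(u_3,u_4).
\]
The endpoints show that $a,b\in\cN(Y)$. Conversely, choose $i,j$ with $aj-bi=1$, and take the toric divisor over $o$ with $(u_l)=(-i,-i,j,j)$. If its interval contains a fraction $c/N$, then
\[
 N=b(ac-iN)+a(jN-bc),
\]
and both brackets are non-negative. Hence $\cN(Y)$ is the semigroup generated by $a$ and $b$.

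For $(a,b)=(2,3)$, every map to $Y$ can be described with one square root, and also with one cube root, but some maps need a root. So without $\QQ$-factoriality there need not be a smallest root group.
\end{ex}

\section{Targets of bounded degree}\label{sec_degree}

\subsection{Case when the ambient dimension is bounded}

\begin{prop}\label{prop_bounded}
For every $a$ there are $N$ and $R$ with the following property. Let $V$ be a normal open subset of a closed subvariety of $\PP^a$ of degree at most $a$. Then:
\begin{enumerate}
\item[(i)] every place of $V$ with a centre has a weight with values in $\frac1N\ZZ$;
\item[(ii)] every finitely generated quotient of $\Cl(V)$ is generated by $R$ elements.
\end{enumerate}
\end{prop}

\begin{proof}
The closed subvarieties in question have finitely many Hilbert polynomials. So they are the fibres of a projective family $\mathcal V\to T$ over a base of finite type, with geometrically integral fibres. By Noetherian induction we may assume that $T$ is a variety, and treat only the fibres over a dense open subset.

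Normalise the geometric generic fibre, and choose a resolution and the data $E_i$, $H$, $L$ of Section~\ref{sec_existence}. All of this is defined over a finite extension of $K(T)$. It therefore spreads out to $\mathcal W\to\mathcal V'\to\mathcal V\times_TT'$ over a variety $T'$ dominating $T$. After shrinking $T'$, the family $\mathcal W\to T'$ is smooth and projective, and the following hold at each closed point $t\in T'$:
\begin{itemize}
\item $\mathcal V'_t$ is the normalisation of $\mathcal V_t$, and $\mathcal W_t\to\mathcal V'_t$ is a resolution;
\item its exceptional prime divisors are the fibres of flat families $\mathcal E_i$, and their images have dimensions $c_i$;
\item $H_t$ is the pull-back of an ample divisor, and $L_t$ is very ample.
\end{itemize}
Intersection numbers are constant in flat families, so $\delta$ does not depend on $t$. An integer $b$ chosen for the surjection $\mathcal W\to\mathcal V'$ works for all $t$. Since $V$ is open in some $\mathcal V'_t$, Corollary~\ref{cor_denominators} gives (i).

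The group $\Cl(V)$ is a quotient of $\Pic(\mathcal W_t)$, and $\Pic^0(\mathcal W_t)$ is divisible. So a finitely generated quotient of $\Cl(V)$ is a quotient of the N\'eron--Severi group of $\mathcal W_t$. Over $\mathbb C$, that group embeds in $H^2(\mathcal W_t,\ZZ)$, which is independent of $t$. The same bound holds over $\kk$ by the Lefschetz principle, since N\'eron--Severi groups do not change under extensions of algebraically closed fields. This proves (ii).
\end{proof}

\subsection{General case}

We use \cite[Cor.~B]{AH} in the following form. For every $d$ there is $B(d)$, independent of $m$, such that any $d$ or fewer forms of degree $d$ in $\kk[x_0,\dots,x_m]$ lie in a subalgebra $\kk[g_1,\dots,g_\ell]$ with $\ell\leq B(d)$. Here $g_1,\dots,g_\ell$ is a regular sequence of forms, and $\kk[x_0,\dots,x_m]/(g_1,\dots,g_\ell)$ is regular in codimension $3$.

\begin{lemma}\label{lem_fibres}
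The morphism $g=(g_1,\dots,g_\ell)\colon\Aff^{m+1}\to\Aff^\ell$ is flat. The fibre over any point is the spectrum of a factorial domain of dimension $m+1-\ell$.
\end{lemma}

\begin{proof}
Let a point have residue field $\kappa$ and coordinates $a_i\in\kappa$. Consider the graded ring
\[
 T=\kappa[x_0,\dots,x_m,u]\big/\bigl(g_i-a_iu^{\deg g_i}\bigr)_{i=1}^{\ell}.
\]
We have $T/uT=\kappa[x_0,\dots,x_m]/(g_1,\dots,g_\ell)$. So $T$ is a complete intersection, $u$ is not a zero divisor, and $T$ is regular at each regular point of $T/uT$. Every component of the singular locus of $T$ is a cone, so it meets $\{u=0\}$ in codimension at most one. It follows that $T$ is regular in codimension $3$; in particular it is a normal domain.

A local complete intersection ring that is regular in codimension $3$ is factorial \cite[XI, Cor.~3.14]{SGA2}. The class group of $T$ equals that of its local ring at the vertex \cite[Cor.~10.3]{Fos}. Hence $T$ is factorial. Now $T[u^{-1}]$ is the Laurent polynomial ring in $u$ over the coordinate ring of the fibre, which proves the claim on fibres. Flatness follows, as $g$ is an equidimensional morphism of smooth varieties.
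\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_degree}]
It is enough to find $N$ and $R$, depending only on $d$, such that every place of $Y$ has a weight with values in $\frac1N\ZZ$, and $\Cl(Y)$ has $R$ generators. Indeed, Proposition~\ref{prop_dictionary}(ii) then gives a description whose root group is a subquotient of $\Cl(Y)$ killed by $N$.

We may assume that $Y$ spans $\PP^m$, so that its codimension $c$ is less than $d$. If $m<B(d)$, we apply Proposition~\ref{prop_bounded} to $Y$. From now on let $m\geq B(d)$.

\emph{Step 1: a flat morphism to a bounded variety.} Let $C\subset\Aff^{m+1}$ be the cone over $Y$. Set-theoretically, $Y$ is cut out by forms of degree $d$, namely by the cones over its linear projections to hypersurfaces. So $C$ is a component of the zero set of $c$ such forms $f_1,\dots,f_c$. Write $f_j=P_j(g_1,\dots,g_\ell)$ with $g$ as above and $\deg P_j\leq d$.

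By Lemma~\ref{lem_fibres}, the preimage of any subvariety of $\Aff^\ell$ is an integral scheme. Hence $C=g^{-1}(V)$ for a component $V$ of the zero set of $P_1,\dots,P_c$. By B\'ezout's theorem, $\deg V\leq d^d$.

Let $C^\circ=C\setminus\{0\}$. It is a $\Gm$-bundle $h\colon C^\circ\to Y$, so it is normal. The fibres of $g$ have positive dimension, so $g\colon C^\circ\to V$ is faithfully flat. Therefore $V$ is normal. Let $N$ and $R$ be the constants of Proposition~\ref{prop_bounded} for $a=\max(B(d),d^d)$. They apply to $V$.

\emph{Step 2: class groups.} The generic fibre of $g\colon C^\circ\to V$ has trivial class group. As $g$ is flat with integral fibres, a prime divisor of $C^\circ$ that does not dominate $V$ is the pull-back of a prime divisor of $V$. Hence
\[
 g^*\colon\Cl(V)\longrightarrow\Cl(C^\circ)=\Cl(Y)/\ZZ[\cO_Y(1)]
\]
is surjective. So $\Cl(Y)$ has $R+1$ generators. We also note that $\cO(g^*D_0)=g^*\cO(D_0)$ for all $D_0\in\Div(V)$. Indeed, by flatness both sheaves are reflexive, and they agree in codimension one.

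\emph{Step 3: weights.} Let $(z,v)$ be a place of $Y$, with centre $y$. A section of $h$ near $y$ lifts it to a place $(z',v')$ of $C^\circ$ with a centre $y'$. Its image $(z_0,v_0)$ in $V$ has centre $y_0=g(y')$. Choose a weight $w_0$ of $(z_0,v_0)$ with values in $\frac1N\ZZ$.

Let $D\in\Div_{z'}(C^\circ)$. By Step~2 we can write $D=g^*D_0+(q)$. The sheaf $g^*\cO(D_0)$ is invertible at $z'$, so $D_0$ is Cartier at $z_0$ by faithful flatness. After changing $D_0$ by a principal divisor, we have
\begin{equation}\label{eq_decomp}
 D=g^*D_0+(q),\qquad D_0\in\Div_{z_0}(V),\quad q\in\cO_{C^\circ,z'}^*.
\end{equation}
We claim that $w_0(D_0)+v'(q)\geq0$ for any such expression, provided $D$ is effective near $y'$. In that case $q$ is a section of $g^*\cO(D_0)$ at $y'$. So
\[
 q=\sum_ja_j\,g^*q_j,\qquad a_j\in\cO_{C^\circ,y'},\quad q_j\in\cO(D_0)_{y_0}\subset\cO_{V,z_0}.
\]
Evaluate at $z'$. The terms with $q_j(z_0)=0$ disappear. For the others, (W2) applied to $D_0+(q_j)$ gives $v_0(q_j)\geq-w_0(D_0)$, and $a_j(z')$ lies in the valuation ring of $v'$. The claim follows.

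Applying the claim to the two differences of two expressions \eqref{eq_decomp} shows that $w'(D)=w_0(D_0)+v'(q)$ is well defined. It is additive, satisfies (W1) by construction, and satisfies (W2) by the claim. Therefore $D\mapsto w'(h^*D)$ is a weight of $(z,v)$ with values in $\frac1N\ZZ$.
\end{proof}

\begin{thebibliography}{CCMPV}
\small

\bibitem[AH]{AH} T.~Ananyan, M.~Hochster, \emph{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. 33 (2020), 291--309.

\bibitem[ADHL]{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge University Press, 2015.

\bibitem[Bec]{Bec} B.~Bechtold, \emph{Valuative and geometric characterizations of Cox sheaves}, J. Commut. Algebra 10 (2018).

\bibitem[BIS]{BIS} D.~Bejleri, G.~Inchiostro, M.~Satriano, \emph{Root stack valuative criterion for good moduli spaces}, arXiv:2507.08642.

\bibitem[Ber]{Ber} F.~Berchtold, \emph{Lifting of morphisms to quotient presentations}, arXiv:math/0209406.

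\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem[BB]{BB} G.~Brown, J.~Buczy\'nski, \emph{Maps of toric varieties in Cox coordinates}, arXiv:1004.4924.

\bibitem[BK]{BK} J.~Buczy\'nski, O.~K\k{e}dzierski, \emph{Maps of Mori Dream Spaces in Cox coordinates. Part I: existence of descriptions}, arXiv:1605.06828.

\bibitem[CCMPV]{CCMPV} G.~Caviglia, M.~Chardin, J.~McCullough, I.~Peeva, M.~Varbaro, \emph{Regularity of prime ideals}, Math. Z. 291 (2019), 421--435.

\bibitem[CT]{CT} J.-L.~Colliot-Th\'el\`ene, \emph{Vari\'et\'es presque rationnelles, leurs points rationnels et leurs d\'eg\'en\'erescences}, in: Arithmetic Geometry, Lecture Notes in Math. 2009, Springer, 1--44.

\bibitem[En]{En} M.~Enokizono, \emph{Vanishing theorems and adjoint linear systems on normal surfaces in positive characteristic}, Pacific J. Math. 324 (2023).

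\bibitem[Fos]{Fos} R.~Fossum, \emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem[GHS]{GHS} T.~Graber, J.~Harris, J.~Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[HJ]{HJ} J.~Han, C.~Jiang, \emph{Total Cartier index of a bounded family}, preprint.

\bibitem[HM]{HM} A.~Hochenegger, E.~Martinengo, \emph{Maps of Mori dream spaces}, arXiv:1605.06789.

\bibitem[HX]{HX} A.~Hogadi, C.~Xu, \emph{Degenerations of rationally connected varieties}, Trans. Amer. Math. Soc. 361 (2009); arXiv:math/0606666.

\bibitem[Kol]{Kol} J.~Koll\'ar, \emph{Exercises in the birational geometry of algebraic varieties}, in: Analytic and Algebraic Geometry, IAS/Park City Math. Ser. 17, 2010.

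\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Ma]{Man} T.~Ma\'ndziuk, \emph{Cox rings and algebraic maps}, arXiv:1703.04794.

\bibitem[Mum]{Mum} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961), 5--22.

\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{A higher-dimensional generalization of Mumford's rational pullback for Weil divisors}, arXiv:1807.07297.

\end{thebibliography}
\end{document}
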